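\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\bf Multicolor Ramsey Numbers of Loose Paths and Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Ramsey number $R_r(H)$ of a $k$-uniform hypergraph $H$ is the least $n$ such that every $r$-coloring of the $k$-subsets of $[n]$ has a monochromatic copy of $H$. If $H$ cannot be covered by $s$ vertices, then a coloring that goes back to Kneser gives $R_r(H)>sr$. For matchings this is tight up to an additive constant. The same has been conjectured for the $3$-uniform loose path and loose cycle with three edges, namely, that $R_r(P_3^3)=r+6$ and $R_r(C_3^3)=r+5$.

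We disprove both conjectures, and show that Kneser's coloring is asymptotically suboptimal for every connected hypergraph that is not a star. We also show that it is nearly optimal for loose paths: for all $k\geq4$ and $\ell\geq3$, as $r\to\infty$, the Ramsey number of the $k$-uniform loose path with $\ell$ edges exceeds $\lfloor\frac{\ell-1}{2}\rfloor\cdot r$ by a factor of at most $1+(k^{1/(k-1)}-1)^{k-1}+o(1)$. The factor known before was about $k$ in general, and $250$ for $\ell=3$. We further improve the upper bounds in the two conjectured cases and characterize, within a broad class of hypergraphs, those for which Kneser's coloring is asymptotically optimal. The upper bounds rest on a fractional version of the element elimination method that Haviv used for the Kneser problem.
\end{abstract}

\section{Introduction}

A {\em $k$-graph} is a family of $k$-element sets, called edges, and its vertices are the elements of these sets. For a $k$-graph $H$, the Ramsey number $R_r(H)$ is the least $n$ such that every coloring of $\binom{[n]}{k}$ with $r$ colors contains a monochromatic copy of $H$. We are concerned with a fixed $H$ and a growing number of colors.

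Let $\tau(H)$ be the least number of vertices that meet all the edges of $H$, and call $H$ a {\em star} if $\tau(H)=1$. Suppose that $\tau(H)=s+1$. Split $[sr]$ into $r$ blocks of size $s$, and color every $k$-set by the first block that it meets. This {\em block coloring} has no monochromatic $H$, so
\begin{equation}\label{eq:block}
R_r(H)>sr.
\end{equation}
For two disjoint edges, it is essentially Kneser's coloring of the Kneser graph, and Lov\'asz's theorem~\cite{Lov78} says that the Ramsey number is $r+2k-1$. Alon, Frankl, and Lov\'asz~\cite{AFL86} proved, more generally, that~\eqref{eq:block} is tight up to an additive constant for every matching.

It is natural to ask whether this persists when the edges of $H$ overlap slightly. The {\em loose path} $P_\ell^k$ and the {\em loose cycle} $C_\ell^k$ are obtained from the graph path and the graph cycle with $\ell\geq3$ edges by adding $k-2$ new vertices to each edge. Both have $\tau=s+1$ for $s=\lfloor\frac{\ell-1}{2}\rfloor$. For $k\geq3$, the largest $k$-graphs on $[n]$ that avoid either of them have $(s+o(1))\binom{n}{k-1}$ edges, just as for a matching with $s+1$ edges~\cite{FF87,FJS14,KMV15}. Applied to the largest color class, this bounds their Ramsey numbers by $(k+o(1))\cdot sr$ (see also~\cite{DR19}), which leaves a gap of a factor $k$. {\L}uczak, Polcyn, and Ruci\'nski~\cite{LPR18} removed the dependence on $k$ for paths with three edges, proving that $R_r(P_3^k)\leq250r$ for large $r$.

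The two smallest cases have received the most attention, and in both the block coloring was expected to be essentially optimal. Gy\'arf\'as and Raeisi~\cite{GR12} conjectured that
\begin{equation}\label{eq:conjC}
R_r(C_3^3)=r+5\qquad\text{for all }r\geq2.
\end{equation}
They verified this for $r\leq3$ and gave an upper bound of $3r+O(1)$. The corresponding conjecture for the path (see~\cite{LP17,LPR18}) is
\begin{equation}\label{eq:conjP}
R_r(P_3^3)=r+6\qquad\text{for all }r\geq2.
\end{equation}
A series of papers confirmed it for $r\leq10$ (see~\cite{JPR17,PR17,Pol17}). For large $r$, {\L}uczak and Polcyn~\cite{LP17} proved an upper bound of $(2+o(1))r$, and the best bound that we know of, about $1.54r$, is due to Bohman and Zhu~\cite{BZ23}.

\subsection{Our Contribution}

Our first result determines the Ramsey numbers of all loose paths up to a factor that tends to $1$ faster than exponentially in the uniformity. Put
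\[\eps_k=\big(k^{1/(k-1)}-1\big)^{k-1}.\]

\begin{theorem}\label{thm:paths}
For every $k\geq4$ there exists $\delta_k>0$ such that for every $\ell\geq3$, for $s=\lfloor\frac{\ell-1}{2}\rfloor$, and for all sufficiently large $r$,
\[(1+\delta_k)\cdot sr\;\leq\;R_r(P_\ell^k)\;\leq\;(1+\eps_k+o(1))\cdot sr.\]
\end{theorem}

\noindent
We comment on the two bounds.
\begin{itemize}
\item The factor $1+\eps_k$ does not depend on $\ell$. We have $\eps_4<0.21$, $\eps_5<0.07$, and $\eps_{10}<10^{-4}$, and $\eps_k=k^{-(1-o(1))k}$ as $k$ grows. It replaces the factors $k$ and $250$ mentioned above.
\item The lower bound is not specific to paths. It holds for all $k\geq3$ and all connected $k$-graphs with $\tau=s+1\geq2$, in particular for all loose cycles (see Proposition~\ref{prop:general}).
\end{itemize}

The next theorem refutes conjectures~\eqref{eq:conjC} and~\eqref{eq:conjP}, and improves the upper bound in both cases.

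\begin{theorem}\label{thm:three}
For all sufficiently large $r$,
\[\Big(\frac76-o(1)\Big)r\leq R_r(P_3^3)\leq1.503\,r\qquad\text{and}\qquad\Big(\frac32-o(1)\Big)r\leq R_r(C_3^3)\leq\Big(\frac73+o(1)\Big)r.\]
\end{theorem}

Our last result identifies the feature of matchings that makes the block coloring asymptotically optimal. A {\em joint} of $H$ is a vertex that lies in at least two edges. A {\em crosscut} of $H$ is a set of vertices that meets every edge exactly once.

\begin{theorem}\label{thm:char}
For all $h,s\geq1$ and all sufficiently large $k$, there exists $\delta_k>0$ for which the following holds. Let $H$ be a $k$-graph with at most $h$ joints, with $\tau(H)=s+1$, and with a crosscut of size $s+1$.
\begin{enumerate}
\item If some connected component of $H$ is a star, then $R_r(H)=(s+o(1))\cdot r$.
\item Otherwise, $(s+\delta_k)\cdot r\leq R_r(H)\leq(s+k^{-k/(2h)})\cdot r$ for all sufficiently large $r$.
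\end{enumerate}
\end{theorem}

\noindent
The second item applies to $C_\ell^k$ with $h=\ell$. We do not determine the exact leading constants in Theorems~\ref{thm:paths} and~\ref{thm:three}, and we give no explicit value for $\delta_k$.

\subsection{Proof Overview}

Our starting point is the element elimination method behind Haviv's fixed-parameter algorithm for finding a monochromatic edge in a Kneser graph~\cite{Hav22} (see~\cite{KK22} for a related argument). It rests on two facts. First, a large color class without two disjoint sets has a popular element. Second, a set that avoids this element is disjoint from many members of the class, so it cannot have the same color. One can therefore delete the element and the color together, and repeat. In short, every color pays for one element.

The first fact extends to the hypergraphs of Theorems~\ref{thm:paths} and~\ref{thm:char}. The second does not. If $H$ is connected and is not a star, then a color class may consist of two stars on complementary sets of vertices, and it survives the deletion of either center.

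We overcome this by eliminating the elements simultaneously and fractionally. Every edge is charged to a popular element of its color, and the surviving ground set is replaced by a probability distribution $\mu$ on $[n]$. A fixed-point argument provides a $\mu$ for which almost every element $v$ is charged for the set $\{v,x_1,\ldots,x_{k-1}\}$ with probability at least about $1/k$, where the $x_i$ are drawn from $\mu$. A star whose leaves have measure $x$ contributes at most $x^{k-1}$ to this probability. To pay in full for its center, it must thus occupy measure $k^{-1/(k-1)}$, and what remains pays for only an $\eps_k$ fraction of another element. Hence, a color made of disjoint stars pays for at most $1+\eps_k$ elements.

The extremal case of this calculation suggests how to beat the block coloring: every color should have a large star that pays for one element, and a second star on the remaining vertices. We arrange the second stars so that a bounded number of them pay for an additional element. For the loose triangle, we use color classes with many centers instead.

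\subsection{Outline}

Section~\ref{sec:pre} collects the tools that we use. Section~\ref{sec:popular} shows that large $H$-free families have popular elements. Section~\ref{sec:upper} develops the fractional elimination and derives all the upper bounds. The lower bounds are proved in Section~\ref{sec:lower}.

\section{Preliminaries}\label{sec:pre}

A family is {\em $H$-free} if it contains no copy of $H$. Implicit constants may depend on $H$. We often write $ab$ and $abc$ for $\{a,b\}$ and $\{a,b,c\}$.

\subsection{Sunflowers}

Given a $k$-graph $H$, let $t$ exceed its number of vertices by one. A set $A$ with $|A|<k$ is a {\em kernel} of a $k$-graph $\F$ if there are $t$ edges of $\F$, every two of which intersect exactly in $A$.

\begin{claim}\label{claim:embed}
Let $W$ be a set of vertices of $H$ that includes all its joints, and let $\psi$ be an injection defined on $W$. If $\psi(e\cap W)$ is a kernel of $\F$ for every $e\in H$, then $\F$ contains $H$.
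\end{claim}

\begin{proof}
Embed the edges one at a time. Fewer than $t$ vertices are in use at any moment, so one of the $t$ edges through $\psi(e\cap W)$ has no other used vertex.
\end{proof}

For a $k$-partite $k$-graph with parts $V_1,\ldots,V_k$, an edge $e$, and $I\subseteq[k]$, put $e_I=e\cap\bigcup_{i\in I}V_i$.

\begin{theorem}[F\"uredi~\cite{Fur83}]\label{thm:furedi}
For all $t>k$ there exists $c>0$ such that every $k$-graph $\F$ has a $k$-partite subfamily $\F^*$ with $|\F^*|\geq c|\F|$ and the following property. There is a family $\J$ of proper subsets of $[k]$, closed under intersection, such that for every $e\in\F^*$,
\[\{e\cap f\mid f\in\F^*,\ f\neq e\}=\{e_I\mid I\in\J\},\]
and all these sets are kernels of $\F^*$.
\end{theorem}

\subsection{Further Tools}

For a $j$-graph $\G$, let $\partial\G$ be the family of $(j-1)$-subsets of its edges. Lov\'asz's form of the Kruskal--Katona theorem~\cite{Lov79} states that $|\G|=\binom{x}{j}$ for a real $x\geq j$ implies $|\partial\G|\geq\binom{x}{j-1}$. In particular, for $j\geq2$,
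\begin{equation}\label{eq:KK}
|\partial\G|\geq|\G|^{(j-1)/j}.
\end{equation}

\begin{theorem}[Ruzsa and Szemer\'edi~\cite{RS78}]\label{thm:RS}
A $C_3^3$-free $3$-graph on $n$ vertices in which every two edges share at most one vertex has $o(n^2)$ edges.
\end{theorem}

The following result was derived in~\cite{AHLNVW15} from a theorem of Haight~\cite{Hai73}.

\begin{theorem}[Anbalagan, Huang, Lovett, Norin, Vetta, and Wu~\cite{AHLNVW15}]\label{thm:digraph}
For every $k$ there exists a finite non-empty digraph with no directed cycle of length at most $k$, in which every set of at most $k$ vertices has a common in-neighbor.
\end{theorem}

\begin{claim}\label{claim:convex}
Let $a\geq0$ be an integer, $\rho\in[0,1]$, and $p\geq1$. If $z_1,\ldots,z_m\in[0,1]$ satisfy $\sum z_i\leq a+\rho$, then $\sum z_i^p\leq a+\rho^p$.
\end{claim}

\begin{proof}
The convex function $\sum z_i^p$ is maximized at a vertex of the polytope defined by the constraints. Such a vertex has at most one coordinate outside $\{0,1\}$, and the bound follows.
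\end{proof}

\section{Popular Elements in \texorpdfstring{$H$}{H}-free Families}\label{sec:popular}

Throughout this section, $k\geq4$ and $H$ is a $k$-graph of one of the following types:
\begin{enumerate}
\item[(i)] a loose path, or
\item[(ii)] a $k$-graph with a crosscut $T$ and with at most $k-2$ joints.
\end{enumerate}
The next lemma plays the role that the Hilton--Milner theorem plays for Kneser graphs. Its proof follows the delta-system method of Frankl and F\"uredi~\cite{FF87} (see also~\cite{FJS14}). Statements of a similar kind appear in the work of Keller and Lifshitz~\cite{KL21}.

\begin{lemma}\label{lemma:popular}
There exists $C=C(H)$ such that every $H$-free $\F\subseteq\binom{[n]}{k}$ with maximum degree $\Delta$ satisfies $|\F|\leq C\cdot n^{k-2}\cdot\Delta^{1/(k-1)}$.
\end{lemma}

\begin{proof}
Assume that $\F\neq\emptyset$, and take $\F^*$ and $\J$ from Theorem~\ref{thm:furedi}. It suffices to bound $|\F^*|$. If some $(k-2)$-subset $I$ of $[k]$ lies in no member of $\J$, then $e\mapsto e_I$ is injective and $|\F^*|\leq n^{k-2}$. So assume otherwise, and put $Z=\{a\in[k]\mid[k]\setminus\{a\}\notin\J\}$. Then $[k]\setminus\{a,b\}\in\J$ for all distinct $a,b\in Z$. As $\J$ is closed under intersection,
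\begin{equation}\label{eq:J}
\text{every }I\subsetneq[k]\text{ with }|Z\setminus I|\neq1\text{ belongs to }\J.
\end{equation}

Suppose that $|Z|\neq1$. Choose a $(k-2)$-set $I\subseteq[k]$ that omits two elements of $Z$, or any $(k-2)$-set if $Z=\emptyset$. By~\eqref{eq:J}, all subsets of $e_I$ are kernels for every $e\in\F^*$. For type~(ii), we map the joints into $e_I$ and obtain a copy of $H$ from Claim~\ref{claim:embed}. For type~(i), note that $|I|\geq2$, so every edge has two vertices whose singletons are kernels. One of them can always be used to extend a loose path in $\F^*$ at its last edge. Both conclusions contradict the assumption on $\F$.

We may thus assume that $Z=\{1\}$. By~\eqref{eq:J}, every proper subset of an edge of $\F^*$ that includes its vertex in $V_1$ is a kernel. For $v\in V_1$, let $\G_v=\{e\setminus\{v\}\mid v\in e\in\F^*\}$. We claim that
\begin{equation}\label{eq:shadows}
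\sum_{v\in V_1}|\partial\G_v|=O(n^{k-2}).
\end{equation}
For type~(ii), no set $Y$ belongs to $\partial\G_v$ for $|T|$ different vertices $v$. Otherwise we could map $T$ to these vertices, map the remaining joints into $Y$, and apply Claim~\ref{claim:embed}. For type~(i), consider the graph whose edges are the kernels of size two. By Claim~\ref{claim:embed} it has no path with $|H|$ edges, so it has $O(n)$ edges. Every member of $\partial\G_v$ consists of neighbors of $v$ in this graph, so $|\partial\G_v|$ is at most $n^{k-3}$ times the degree of $v$. This proves~\eqref{eq:shadows}.

Finally,~\eqref{eq:KK} gives $|\G_v|\leq\Delta^{1/(k-1)}\cdot|\partial\G_v|$, and we sum over $v\in V_1$.
\end{proof}

\begin{corollary}\label{cor:centers}
For every $\eta>0$ there exists $K$ such that for all large $n$ and every $H$-free $\F\subseteq\binom{[n]}{k}$, there are $L\subseteq[n]$ and $\F'\subseteq\F$, with $|L|\leq K$ and $|\F\setminus\F'|\leq\eta n^{k-1}$, that satisfy the following. Every $e\in\F'$ has exactly one vertex in $L$, and every proper subset of $e$ that includes this vertex is a kernel of $\F$.
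\end{corollary}

\begin{proof}
Lemma~\ref{lemma:popular} gives $|\F|\leq Cn^{k-1}$. Start with $L=\emptyset$. As long as more than $\frac{\eta}{2}n^{k-1}$ edges avoid $L$, the lemma provides a vertex that lies in at least $(\frac{\eta}{2C})^{k-1}n^{k-1}$ of them, and we add it to $L$. The process stops after a bounded number $K$ of steps.

At most $K^2n^{k-2}$ edges have two vertices in $L$. If a set $A$ of size $j<k$ is not a kernel, then the sets $e\setminus A$ with $A\subseteq e\in\F$ can be covered by $tk$ vertices, so $A$ lies in at most $tk\cdot n^{k-j-1}$ edges. At most $Kn^{j-1}$ sets of size $j$ meet $L$. Hence at most $Ktk^2n^{k-2}$ edges have a proper subset that meets $L$ and is not a kernel. We discard all these edges, as well as those that avoid $L$.
\end{proof}

\section{Upper Bounds by Element Elimination}\label{sec:upper}

\subsection{The Fractional Element Elimination}

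\begin{definition}
A {\em charging} of $\F\subseteq\binom{[n]}{k}$ is a choice of numbers $\alpha(v,e)\geq0$, for $v\in e\in\F$, with $\sum_{v\in e}\alpha(v,e)=1$ for every $e\in\F$. We set $\alpha(v,e)=0$ in all other cases. The {\em load} of $v\in[n]$ under a probability distribution $\mu$ on $[n]$ is
\[D_v(\mu)=k\cdot\E\big[\alpha(v,\{v,x_1,\ldots,x_{k-1}\})\big]=k!\cdot\sum_{e\in\F}\alpha(v,e)\prod_{u\in e\setminus\{v\}}\mu(u),\]
where $x_1,\ldots,x_{k-1}$ are drawn independently from $\mu$. We call $\mu$ {\em $\eta$-flat} if $\mu(u)\leq\frac{1}{\eta n}$ for all $u$.
\end{definition}

The following lemma selects the distribution. It uses the standard existence argument for variational inequalities~\cite{HS66}.

\begin{lemma}\label{lemma:fixed}
For every charging of $\binom{[n]}{k}$ and every $b\in[n]$, there is a distribution $\mu$ with all values at most $1/b$ such that $D_v(\mu)\geq1-k^2/b$ for all but at most $b$ elements $v$.
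\end{lemma}

\begin{proof}
Let $Q\subseteq\mathbb{R}^n$ be the compact convex set of distributions with all values at most $1/b$, and write $D(\mu)=(D_v(\mu))_{v\in[n]}$. For $\mu\in Q$, the inner product $\langle\mu,D(\mu)\rangle$ is the probability that $k$ samples from $\mu$ are distinct, so it is at least $1-k^2/b$.

Let $\Pi$ be the Euclidean projection onto $Q$. By Brouwer's theorem, some $\mu\in Q$ satisfies $\mu=\Pi(\mu-D(\mu))$. This means that $\langle\nu-\mu,D(\mu)\rangle\geq0$ for all $\nu\in Q$. If $b$ elements had load below $1-k^2/b$, the uniform distribution $\nu$ on them would violate this inequality.
\end{proof}

A {\em cap} is a non-decreasing, subadditive, $2$-Lipschitz function $\varphi:[0,\infty)\to[0,1]$ with $\varphi(0)=0$ and $\varphi(1)=1$. Except in Section~\ref{sec:path3}, we use the cap $\varphi(u)=\min(1,u)$. The sum in the next theorem measures the number of elements that one color pays for.

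\begin{theorem}\label{thm:elim}
Let $H$ be a $k$-graph, let $\varphi$ be a cap, and let $c>0$. Suppose that for every $\eta>0$ and all large $n$, every $H$-free $\F\subseteq\binom{[n]}{k}$ has a subfamily $\F'$ with $|\F\setminus\F'|\leq\eta n^{k-1}$ and a charging of $\F'$ such that
\[\sum_{v\in[n]}\varphi(D_v(\mu))\leq c+\eta\qquad\text{for every $\eta$-flat }\mu.\]
Then $R_r(H)\leq(c+o(1))\cdot r$.
\end{theorem}

\begin{proof}
Fix $\beta\in(0,\frac12)$, let $n$ be large, and put $\eta=\beta^k/(2\cdot k!)$ and $b=\lceil\beta n\rceil$. Consider an $r$-coloring of $\binom{[n]}{k}$ with no monochromatic $H$. Apply the assumption to every color class, and charge the discarded sets arbitrarily. This defines a charging of $\binom{[n]}{k}$. Let $\mu$ be the distribution from Lemma~\ref{lemma:fixed}, which is $\eta$-flat.

The load of $v$ is $D_v^0+D_v^1+\cdots+D_v^r$, where $D_v^0$ comes from the discarded sets and $D_v^i$ from the retained sets of color $i$. We have
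\[\sum_vD_v^0\leq k!\cdot r\eta n^{k-1}\cdot b^{1-k}\leq\beta r/2.\]
The properties of a cap now give
\[(n-b)\Big(1-\frac{2k^2}{b}\Big)\leq\sum_v\varphi\Big(\sum_{i=0}^rD_v^i\Big)\leq2\sum_vD_v^0+\sum_{i=1}^r\sum_v\varphi(D_v^i)\leq(c+2\beta)\cdot r.\]
For large $n$, the left-hand side is at least $(1-2\beta)n$. Since $\beta$ is arbitrary, the theorem follows.
\end{proof}

In the rest of this section we verify the assumption of Theorem~\ref{thm:elim} in four settings. In each of them $\eta>0$ is fixed, $\F\subseteq\binom{[n]}{k}$ is $H$-free, $\mu$ is $\eta$-flat, and $D_v=D_v(\mu)$. The $o(1)$ terms tend to zero as $n$ grows, uniformly in $\F$ and $\mu$.

\subsection{Loose Paths}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:paths}]
Take $L$ and $\F'$ from Corollary~\ref{cor:centers}, and charge every edge of $\F'$ entirely to its vertex in $L$. For $v\in L$, let $S_v$ be the set of all $u\notin L$ such that $uv$ is a kernel of $\F$. Then $D_v\leq k\cdot\mu(S_v)^{k-1}$, and the loads outside $L$ vanish.

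Join $v,v'\in L$ if $|S_v\cap S_{v'}|\geq t$. Suppose that this graph has a path $v_1,\ldots,v_{s+1}$. Then we can greedily choose distinct $u_0,\ldots,u_{s+1}\notin L$ such that all consecutive pairs in the sequence $u_0,v_1,u_1,\ldots,v_{s+1},u_{s+1}$ are kernels. There are $2s+2\geq\ell$ such pairs, so Claim~\ref{claim:embed} gives a copy of $P_\ell^k$, a contradiction. Hence every non-empty subgraph has a vertex of degree less than $s$, and $L$ splits into $s$ independent sets.

Let $L'$ be one of them. The sets $S_v$ with $v\in L'$ have pairwise intersections of size less than $t$, so flatness gives $\sum_{v\in L'}\mu(S_v)\leq1+o(1)$. Apply Claim~\ref{claim:convex} to the numbers $z_v=\min(1,k^{1/(k-1)}\mu(S_v))$, with $a=1$, $\rho=k^{1/(k-1)}-1+o(1)$, and $p=k-1$. We obtain
\[\sum_{v\in L'}\min(1,D_v)\leq\sum_{v\in L'}z_v^{k-1}\leq1+\eps_k+o(1).\]
Thus Theorem~\ref{thm:elim} applies with $c=s(1+\eps_k)$.
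\end{proof}

\subsection{Hypergraphs with Few Joints}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:char}]
Assume that $k\geq h+3$, and let $T$ be a crosscut of $H$ of size $s+1$. Take $L$ and $\F'$ from Corollary~\ref{cor:centers}, and charge every edge of $\F'$ to its vertex in $L$. For $v\in L$, let $\Y_v$ be the family of $h$-sets $Y\subseteq[n]\setminus L$ such that $\{v\}\cup Y'$ is a kernel of $\F$ for all $Y'\subseteq Y$. Let $y_v$ be the probability that $h$ samples from $\mu$ form a member of $\Y_v$.

By Claim~\ref{claim:embed}, no set belongs to $s+1$ of the families $\Y_v$. Further, $k-1$ samples contain $p=\lfloor\frac{k-1}{h}\rfloor$ disjoint groups of size $h$, and if the samples complete $v$ to an edge of $\F'$, then each group forms a member of $\Y_v$. Therefore,
\begin{equation}\label{eq:y}
\sum_{v\in L}y_v\leq s\qquad\text{and}\qquad D_v\leq k\cdot y_v^p.
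\end{equation}
Put $\rho=s(k^{1/p}-1)$. For fixed $h$ and $s$ we have $\rho=O(\frac{\log k}{k})$, so $\rho\leq1$ and $\rho^p<k^{-k/(2h)}$ when $k$ is large. Claim~\ref{claim:convex} with $z_v=\min(1,k^{1/p}y_v)$ gives $\sum_v\min(1,D_v)\leq s+\rho^p$. Theorem~\ref{thm:elim} yields the upper bound of the second item.

Now suppose that a component $H_0$ of $H$ is a star. Since $T$ is a cover of minimum size, it has exactly one vertex in $H_0$. Let $B=\{v\in L\mid y_v>1-\frac{1}{2s}\}$. If $|B|<s$, then by~\eqref{eq:y}, for large $k$,
\[\sum_v\min(1,D_v)\leq s-1+ks\Big(1-\frac{1}{2s}\Big)^{p-1}\leq s.\]
Otherwise, pick distinct $v_1,\ldots,v_s\in B$. By the union bound, some set $Y$ belongs to all the families $\Y_{v_i}$. For any other $v\in L$, every $Y'\in\Y_v$ meets $Y$. Indeed, otherwise Claim~\ref{claim:embed} would give a copy of $H$, using $v$ and $Y'$ for $H_0$, and $v_1,\ldots,v_s$ and $Y$ for the other components. Hence $y_v\leq h^2/(\eta n)$ for each of these at most $K$ vertices, and $\sum_v\min(1,D_v)\leq s+o(1)$. Theorem~\ref{thm:elim} and~\eqref{eq:block} now give the first item.
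\end{proof}

\subsection{The 3-uniform Loose Path with Three Edges}\label{sec:path3}

For $k=3$, a large family with no loose path need not have a popular element, so we describe its structure directly. Descriptions of this kind also underlie~\cite{LP17,BZ23}.

\begin{lemma}\label{lemma:path3}
Let $\F'$ be a $P_3^3$-free $3$-graph with minimum degree at least $500$. Its vertices can be partitioned into sets $A$, $B$, and $S_v$ for $v\in B$, with $A$ split into pairs, so that every edge consists of a vertex $v\in B$ together with either two vertices of $S_v$ or one of the pairs of $A$.
\end{lemma}

\begin{proof}
Here $t=8$. Let $B$ be the set of vertices whose singletons are kernels of $\F'$. No edge has two vertices in $B$, as it would be the middle edge of a loose path. For $u\notin B$, the pairs that complete $u$ to an edge can be covered by $14$ vertices. So there is a vertex $f(u)\neq u$ that lies with $u$ in at least $35$ edges.

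We claim that every edge through $u$ includes $c=f(u)$. Suppose that $uab$ is an edge that does not. There are at least $33$ vertices $z\notin\{a,b\}$ with $ucz\in\F'$. Every edge through such a $z$ meets $\{u,c,a,b\}$, since otherwise it forms a loose path with $ucz$ and $uab$. So each such $z$ shares at least $125$ edges with some $y\in\{u,c,a,b\}$. Eight of them have the same $y$, and a greedy choice of edges shows that $y\in B$. In particular, $y\neq u$. But then the path formed by $uab$ and $ucz$ can be extended at $y$, a contradiction.

Put $S_v=f^{-1}(v)$ for $v\in B$, and let $A$ be the set of all $u\notin B$ with $f(u)\notin B$. Every edge through $u\in A$ includes $f(u)$ and $f(f(u))$. Since $u$ lies in more than one edge, $f(f(u))=u$, so $f$ splits $A$ into pairs. An edge that meets $A$ contains one of these pairs. Its third vertex $z$ lies in $B$, as otherwise $f(z)$ would lie in the pair and would be paired with $z$. An edge that avoids $A$ has two vertices outside $B$, and $f$ maps both to its unique vertex in $B$.
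\end{proof}

\begin{proof}[Proof of the upper bound for $P_3^3$ in Theorem~\ref{thm:three}]
We use the function
\[\varphi(u)=\min\big(1.08u,\ \max(\tfrac12,\,1.08u-0.08),\ 1\big).\]
It is non-decreasing and $1.08$-Lipschitz, and every $u$ satisfies $\varphi(u)=1.08u$ or $\varphi(u)\geq\frac12$. This implies that it is subadditive, so it is a cap.

Obtain $\F'$ from $\F$ by repeatedly deleting the edges through a vertex of degree less than $500$. At most $500n$ edges are lost. Apply Lemma~\ref{lemma:path3}. An edge with two vertices in $S_v$ is charged to $v$, and an edge that contains a pair of $A$ is charged equally to the two vertices of the pair.

Put $g(x)=\varphi(3x^2)$. For $v\in B$ we have $\varphi(D_v)\leq g(\mu(S_v))$. For $x=\frac12(\mu(A)+\mu(B))\leq\frac12$, we have
\[\sum_{u\in A}\varphi(D_u)\leq1.08\cdot3\mu(A)\mu(B)\leq1.08\cdot3x^2\leq2g(x).\]
All other loads vanish, and $2x+\sum_{v\in B}\mu(S_v)\leq1$. It thus suffices to bound $\sum g(x_i)$ over finite sequences of non-negative numbers with sum $1$.

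Let $a=1/\sqrt{6.48}=0.39283\ldots$ and $b=1/\sqrt3=0.57735\ldots$, so that $g(a)=\frac12$ and $g(b)=1$. The function $g$ is convex on each of $[0,a]$, $[a,b]$, and $[b,1]$. If two terms lie outside $\{0,a,b\}$, we can move them in opposite directions, without decreasing $\sum g(x_i)$, until one of them enters this set. So we may assume that at most one term lies outside it. Up to zeros, the remaining sequences are
\[(1),\quad(a,1-a),\quad(b,1-b),\quad(a,a,1-2a),\quad(a,b,1-a-b).\]
Their values are $1$, $\frac32$, $\frac32$, less than $1.15$, and less than $1.5029$, respectively. Theorem~\ref{thm:elim} applies with $c=1.5029$.
\end{proof}

\subsection{The 3-uniform Loose Triangle}

Let $\F$ be $C_3^3$-free. Put $N(ab)=\{v\mid abv\in\F\}$, and call the pair $ab$ {\em heavy} if $|N(ab)|\geq3$ and {\em light} otherwise. For all distinct $a,b,c$,
\begin{equation}\label{eq:SDR}
N(ab)\setminus\{c\},\ N(bc)\setminus\{a\},\ N(ac)\setminus\{b\}\ \text{ have no system of distinct representatives.}
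\end{equation}

\paragraph{The charging.}
Discard the edges all of whose pairs satisfy $|N|\leq3$, and let $\F'$ consist of the others. A discarded edge shares a pair with at most six other edges. So at least a seventh of the discarded edges form a family as in Theorem~\ref{thm:RS}, and $|\F\setminus\F'|=o(n^2)$.

Every edge of $\F'$ has a pair with $|N|\geq4$. If it has a second heavy pair, then by~\eqref{eq:SDR} its third pair has $|N|=1$. Hence there are two kinds of edges in $\F'$.
\begin{itemize}
\item An edge $abv$ in which $va$ and $vb$ are heavy is charged to $v$. Here $N(ab)=\{v\}$, and we say that $v$ {\em owns} $ab$.
\item An edge with exactly one heavy pair is charged equally to the two vertices of that pair.
\end{itemize}
The {\em weight} of a pair is $w(ab)=\sum_v\alpha(v,abv)$, and we set $w(aa)=0$. Only light pairs have positive weight, and $w(ab)\in\{0,\frac12,1\}$. In particular, $|\F'|\leq\binom n2$.

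Call a set $M\subseteq[n]$ {\em typical} if it contains no edge of $\F$, and if $|N(va)|\geq4$ whenever $a,b,c\in M$ are distinct, $ab$ is light, and $v\in N(ab)\cap N(ac)$. Only $O(n^2)$ triples $(a,b,c)$ violate these conditions. For the second one, note that $a$ and $b$ leave at most two choices for $v$, and then at most three for $c$.

\begin{claim}\label{claim:triangles}
Let $a,b,c$ be vertices of a typical set. Suppose that their three pairs have positive weight and are not all owned by the same vertex. Then at least two of the pairs have weight $\frac12$. Moreover, if $bc$ has an owner, then $N(ab)=N(ac)=\{y\}$ for a vertex $y$ such that $ya$ is heavy.
\end{claim}

\begin{proof}
We start with two observations. First, no vertex $v$ lies in all of $N(ab)$, $N(bc)$, and $N(ac)$. Otherwise typicality gives $|N(va)|,|N(vb)|,|N(vc)|\geq4$, and $v$ owns all three pairs.

Second, a vertex that lies in two of these sets owns neither of the two pairs. Indeed, suppose that $v$ owns $ab$ and $v\in N(ac)$, so that $v\notin N(bc)$. Take $y\in N(bc)$ and, using that $vb$ is heavy, $x\in N(vb)\setminus\{a,y\}$. Then $x\neq c$ and $y\notin\{v,a\}$, so $vbx$, $bcy$, and $cva$ form a loose triangle.

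By~\eqref{eq:SDR} and Hall's theorem, either two of the three sets equal the same singleton $\{y\}$, or the union of all three has size two. In the former case, the two corresponding pairs have no owner, so they have weight $\frac12$. By typicality, $y$ forms a heavy pair with their common vertex, and both assertions follow. If the former case fails, then by the first observation the sets are $\{v\}$, $\{y\}$, and $\{v,y\}$ for some $v\neq y$. Then no pair has an owner, and two of the pairs have weight $\frac12$.
\end{proof}

\begin{claim}\label{claim:core}
Let $W$ be a non-empty typical set such that $\sum_{z\in W}w(az)>\frac23|W|$ for all $a\in W$. Then a single vertex owns all the pairs of positive weight in $W$.
\end{claim}

\begin{proof}
Let $a,b\in W$. If $w(ab)=1$, then some $z\in W$ has $w(az)+w(bz)>1$. The three pairs of $a,b,z$ have positive weight and two of them have weight $1$, so $ab$ has an owner by Claim~\ref{claim:triangles}.

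Suppose that $w(ab)=\frac12$. This weight comes from an edge $aby$ whose only heavy pair is, say, $yb$. Some $z\in W$ has $w(az)+2w(bz)>2$, that is, $w(bz)=1$ and $w(az)>0$. As $bz$ has an owner, Claim~\ref{claim:triangles} shows that $ya$ is heavy, a contradiction.

The pairs of positive weight thus all have weight $1$, and they form a graph on $W$ with minimum degree above $\frac23|W|$. This graph is connected, and every three of its vertices have a common neighbor. By Claim~\ref{claim:triangles}, the sides of each of its triangles have the same owner. Hence any two adjacent edges have the same owner, and so do all the edges.
\end{proof}

\begin{proof}[Proof of the upper bound for $C_3^3$ in Theorem~\ref{thm:three}]
Write $w(M)$ for the total weight of the pairs in $M$. Let $M$ be a typical set of size $m$. Repeatedly delete a vertex whose weighted degree in the current set is at most $\frac23$ of the size of that set. We end with a set $W$, of size $j$ say, that is empty or satisfies the assumption of Claim~\ref{claim:core}. Using $w(W)\leq j^2/2$, we get
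\begin{equation}\label{eq:peel}
w(M)\leq\frac{m^2+m-j^2}{3}+w(W)\leq\frac{m^2+m}{3}+\frac{w(W)}{3}.
\end{equation}

Fix a large constant $m$ and draw $x_1,\ldots,x_m$ independently from $\mu$. By flatness, with probability $1-o(1)$ they are distinct and form a typical set. Let $X_v$ be the average of $\alpha(v,\{v,x_i,x_{i'}\})$ over all $i<i'$. Then $\E X_v=D_v/3$, and $\sum_vX_v\leq1$ always holds. By~\eqref{eq:peel} and Claim~\ref{claim:core}, with probability $1-o(1)$,
\[\sum_vX_v\leq\frac23+\frac13\max_vX_v+O(1/m).\]
Terms of $X_v$ with disjoint pairs of indices are independent, so $\mathrm{Var}(X_v)\leq\frac4m\E X_v$. Therefore,
\[\E\max_vX_v\leq\max_v\E X_v+\Big(\sum_v\mathrm{Var}(X_v)\Big)^{1/2}\leq\max_v\E X_v+\frac{2}{\sqrt m}.\]
Let $D^*=\max_vD_v$. Taking expectations, with $m$ large in terms of $\eta$ and then $n$ large, we obtain $\sum_vD_v\leq2+D^*/3+\eta$. It follows that
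\[\sum_v\min(1,D_v)\leq2+\frac{D^*}{3}-\max(0,D^*-1)+\eta\leq\frac73+\eta,\]
and Theorem~\ref{thm:elim} applies with $c=\frac73$.
\end{proof}

\section{Colorings that Beat the Block Coloring}\label{sec:lower}

To prove that $R_r(H)>n$, it suffices to cover the $k$-subsets of an $n$-set by $r$ families that are $H$-free.

\subsection{A General Construction}

The following proposition supplies the lower bounds in Theorem~\ref{thm:paths} and in the second item of Theorem~\ref{thm:char}. It already refutes~\eqref{eq:conjC} and~\eqref{eq:conjP}.

\begin{proposition}\label{prop:general}
For every $k\geq3$ there exists $\delta_k>0$ such that the following holds for every $k$-graph $H$ with $\tau(H)=s+1\geq2$ and all large $r$. If $H$ is connected, then $R_r(H)\geq(1+\delta_k)\cdot sr$. If no component of $H$ is a star, then $R_r(H)\geq(s+\delta_k)\cdot r$.
\end{proposition}

\begin{proof}
Take the digraph of Theorem~\ref{thm:digraph}, and let $[q]$ be its vertex set. Put $b=\lfloor r/q\rfloor$, and let $s'=s$ if $H$ is connected and $s'=1$ otherwise. The ground set is a disjoint union $U_1\cup\cdots\cup U_q\cup X$, where each $U_i$ consists of $b$ blocks of size $s$, and $X$ consists of $b$ blocks of size $s'$. Let $T_i$ be the union of $X$ and the sets $U_{i'}$ over the out-neighbors $i'$ of $i$. For $i\in[q]$ and $j\in[b]$, the family $\F_{i,j}$ consists of
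\begin{enumerate}
\item[(a)] the $k$-sets that are disjoint from $T_i$ and meet the $j$th block of $U_i$, and
\item[(b)] the $k$-subsets of $T_i$ that meet the $j$th block of $X$.
\end{enumerate}

These $qb\leq r$ families cover every $k$-set $e$. To see this, let $I=\{i\mid e\cap U_i\neq\emptyset\}$. If $e$ avoids $X$, then $I$ induces an acyclic digraph, as $|I|\leq k$. So some $i\in I$ has no out-neighbor in $I$, and $e$ is of type~(a) for this $i$. If $e$ meets $X$, then it is of type~(b) for a common in-neighbor $i$ of $I$.

The two parts of $\F_{i,j}$ are vertex-disjoint, and they are covered by $s$ and $s'$ vertices respectively. A connected $H$ fits in neither part. If $s'=1$ and no component of $H$ is a star, then a copy of $H$ would lie entirely in part~(a), which is impossible as well. Hence $R_r(H)>(qs+s')b$, and we may take $\delta_k=\frac{1}{2q}$.
\end{proof}

\subsection{The 3-uniform Loose Path with Three Edges}

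\begin{proof}[Proof of the lower bound for $P_3^3$ in Theorem~\ref{thm:three}]
We use the $7m$ vertices of
\[U=\{u_i\mid i\in\Z_{3m}\},\qquad W=\{w_i\mid i\in\Z_{3m}\},\qquad X=\{x_j\mid j\in\Z_m\},\]
and write $x_i$ for $x_{i\bmod m}$. Group the vertices into $m$ clusters of size $7$ according to their index modulo $m$. For $i\in\Z_{3m}$, put $I_i=\{i+1,\ldots,i+m\}$ and
\[T(u_i)=\{u_h\mid h\in I_i\}\cup X,\qquad T(w_i)=\{w_h\mid h\in I_i\}\cup U\cup\{x_i\}.\]
For $y\in\{u_i,w_i\}$, let $\F_y$ consist of the triples that include $y$ and avoid $T(y)$, and of the triples inside $T(y)$ that include $x_i$. This is a union of two vertex-disjoint stars, so it is $P_3^3$-free.

We claim that these $6m$ families cover every triple $e$ that meets three clusters. Among at most three indices in $\Z_{3m}$ that are distinct modulo $m$, there is an $i$ such that no other one lies in $I_i$. Indeed, two or three steps of length between $1$ and $m-1$ cannot close a cycle in $\Z_{3m}$. Call such an $i$ a sink. Note also that the three intervals $I_i$ with $i\equiv j\pmod m$ partition $\Z_{3m}$. There are four cases.
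\begin{itemize}
\item If $e$ avoids $U$ and meets $W$, then $e\in\F_{w_i}$ for a sink $i$ of its indices in $W$. Here $x_i\notin e$, since $x_i$ lies in the cluster of $w_i$.
\item If $e$ meets $U$ and avoids $X$, then $e\in\F_{u_i}$ for a sink $i$ of its indices in $U$.
\item If $e$ consists of $x_j$, another vertex of $X$, and a vertex of $X\cup U$, then $e\subseteq T(u_i)$ for some $i\equiv j\pmod m$, so $e\in\F_{u_i}$.
\item Otherwise $e$ consists of some $x_j$, a vertex of $U$, and a vertex of $U\cup W$. Then $e\subseteq T(w_i)$ for some $i\equiv j\pmod m$, so $e\in\F_{w_i}$.
\end{itemize}

The remaining triples need only $O(\log m)$ colors. Number the vertices of each cluster from $1$ to $7$, and label the clusters by binary strings of length $\lceil\log_2m\rceil$. The triples inside clusters split into $35$ matchings. Consider a triple with two vertices in a cluster $Q$ and a third vertex in another cluster $Q'$. Color it by the numbers of the two vertices, a position at which the labels of $Q$ and $Q'$ differ, and the bit of $Q$ at that position. In such a color class, two edges that share exactly one vertex share their third vertices, so there is no loose path with three edges. We have colored the triples of $7m$ vertices with $6m+O(\log m)$ colors, as required.
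\end{proof}

\subsection{The 3-uniform Loose Triangle}

\begin{lemma}\label{lemma:samepart}
Suppose that a set is partitioned into $q$ parts of size $a$. The triples with at least two vertices in the same part can be colored with $a(2\lceil\log_2q\rceil+1)$ colors with no monochromatic $C_3^3$.
\end{lemma}

\begin{proof}
Number the vertices of each part from $1$ to $a$, and label the parts by binary strings of length $\lceil\log_2q\rceil$. Color a triple inside a part by its smallest number. These classes are unions of vertex-disjoint stars.

Color a triple with two vertices in a part $Q$ and one in another part $Q'$ by the smaller number of the two vertices, a position at which the labels of $Q$ and $Q'$ differ, and the bit of $Q$ there. In such a class, every triple consists of an edge of a fixed star forest and a vertex of a fixed set $B$ that is disjoint from the forest. A loose triangle would have at most one joint in $B$. Its three forest edges would then form a triangle or a path with three edges, and a star forest contains neither.
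\end{proof}

\begin{proof}[Proof of the lower bound for $C_3^3$ in Theorem~\ref{thm:three}]
For a large $n$, put $q=\lfloor n^{1/5}\rfloor$ and $d=\lceil n/q^2\rceil\geq q^3$. We color the triples of $V=[q]\times[q]\times\Z_d$, a set of size at least $n$, with $(\frac23+o(1))n$ colors. By Lemma~\ref{lemma:samepart}, the triples in which two vertices agree in the first or in the second coordinate require only $O(qd\log q)=o(n)$ colors. We deal with the other triples.

For every $T\in\binom{[q]}{3}$, let its {\em apex} be its smallest, middle, or largest element according to the sum of its elements modulo $3$, and let its {\em base} be the remaining pair. A pair splits the rest of $[q]$ into three intervals, and in each of them the pair serves as the base for one residue class modulo $3$. So every pair is the base of at most $q/3+3$ triples.

Choose $M=\lceil2q/3+q^{2/3}\rceil$ bipartitions $\pi_1,\ldots,\pi_M$ of $[q]$ such that every pair is separated by at least $q/3+3$ of them. Random bipartitions have this property with high probability, by Hoeffding's inequality. We can then assign to every $T$ an index $m(T)\in[M]$ such that $\pi_{m(T)}$ separates the base of $T$, and such that triples with the same base receive distinct indices. Also fix an injection $\lambda:\binom{[q]}{3}\to\Z_d$.

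Let $e\subseteq V$ be a triple with distinct first coordinates and distinct second coordinates. Let $T$ be the set of its first coordinates, and let $(i,j,z)$ be the vertex of $e$ for which $i$ is the apex of $T$. Give $e$ the color
\[\big(m(T),\ j,\ z-\lambda(T)\big).\]
This uses at most $Mqd=(\frac23+o(1))n$ colors.

Fix a color $(m,j,y)$, and call the vertices with second coordinate $j$ {\em centers}. Every edge of this color has exactly one center. Within the color class, the center of an edge determines its triple $T$, because $\lambda$ is injective, and $T$ determines the center. The base of $T$ also determines $T$, by the choice of the indices.

Suppose that the class contains a loose triangle. Any two of its joints lie in a common edge, so at most one joint is a center. If none is, then $\pi_m$ separates the first coordinates of every two of the three joints, which is impossible. So exactly one joint $v$ is a center. The two edges through $v$ have the same triple $T$, so the first coordinates of the other two joints lie in the base of $T$. These joints are the non-centers of the third edge, whose base is therefore that of $T$. Its center is then $v$, although it does not include $v$. This contradiction completes the proof.
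\end{proof}

\end{document}
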